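\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}

\title[Singular memory does not prevent shocks]{Singular Memory Kernels Do Not Prevent Shocks in Nonlinear Viscoelasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the equations of nonlinear viscoelasticity
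\[
u_t=v_x,\qquad v_t=\pa_x\Big(\varphi(u)-\int_0^t m(t-s)\,\psi(u(s))\,ds\Big),
\]
and their vector-valued versions with a general single-integral stress. For smooth kernels $m$ it is classical that steep data produce singularities. For the unbounded kernels of fractional and molecular models, such as $m(t)\sim t^{-\alpha}$, linear waves are smoothed instantly and the question has remained open. We prove that breakdown occurs for every nonincreasing integrable kernel and every non-affine $\varphi$: there are smooth, compactly supported data for which the solution does not even stay continuous. For singular kernels and uniformly Lipschitz stresses we also construct global weak solutions, and we show that they develop a supersonic front across which the strain is discontinuous. The proofs rest on the convexity inequality for Caputo-type derivatives and on a compactness criterion for piecewise constant functions.
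\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the breakdown of smooth solutions to the equations of plane motion of a viscoelastic body:
\begin{equation}\label{sys}
\left\{
\begin{array}{l}
u_t=v_x,\qquad v_t=S_x,\qquad t>0,\ x\in\R,\\[3pt]
\displaystyle S=S[u]:=\nabla W(u(t))+\int_0^\infty m(s)\,h\big(u(t),u(t-s)\big)\,ds .
\end{array}
\right.
\end{equation}
The strain $u$ takes values in a convex open set $\cU\subset\R^n$ containing $0$. The velocity $v$ and the stress $S$ take values in $\R^n$. We set $u=0$ for $t<0$, write $U=(u,v)$, and prescribe $U(0)=U_0=(u_0,v_0)$. Our standing assumptions are:
\begin{itemize}
\item[(A1)] The kernel $m\ge0$ is nonincreasing on $(0,\infty)$ and $\int_0^\infty m=1$.
\item[(A2)] $W\in C^2(\cU)$ is convex, with $W(0)=0$ and $\nabla W(0)=0$. We have $h=\nabla_aH$, where $H=H(a,b)\in C^2(\cU\times\cU)$ is convex in $a$ and satisfies $H(b,b)=0$, $h(b,b)=0$. The function $\Phi:=W+H(\cdot,0)$ has a positive definite Hessian.
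\end{itemize}
We call $\varphi:=\nabla\Phi$ the instantaneous stress and $c(a):=\|D^2\Phi(a)\|^{1/2}$ the sound speed. The best known example has $n=1$ and
\begin{equation}\label{model}
S=\varphi(u(t))-\int_0^tm(t-s)\psi(u(s))\,ds,
\end{equation}
with $\varphi,\psi\in C^2$, $\varphi(0)=\psi(0)=0$, $\varphi'>0$ and $0\le\psi'\le\varphi'$. It corresponds to $W'=\varphi-\psi$ and $H(a,b)=\int_b^a(\psi(r)-\psi(b))\,dr$. The choice $H(a,b)=G(a-b)$ with $G$ convex gives shear flows of K-BKZ fluids. The case $n=3$ describes plane waves in three-dimensional bodies.

Without memory, smooth solutions break down in finite time \cite{Lax}. A smooth kernel acts as a damping of order zero. Small data then give global smooth solutions \cite{MacCamy,DN}, whereas steep data do not \cite{Hattori,Dafermos86,NR}. These breakdown results follow the derivatives of the solution along characteristics. They treat the memory as a lower order term, and they need $m(0+)<\infty$.

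Many models in use have $m(0+)=\infty$. For fractional Maxwell and Zener materials $m(t)\sim t^{-\alpha}$ with $0<\alpha<1$, and in the Doi--Edwards theory $m(t)\sim t^{-1/2}$. In these cases $S_t$ contains a Caputo derivative of order $\alpha$. In the linearized equation such a kernel turns a jump into a smooth profile immediately \cite{HR85,Pruss}. For the nonlinear equation there are local smooth solutions, and global ones for small data \cite{HR86}. It is natural to ask whether the singularity of the kernel also rules out breakdown for large data. This question goes back to the 1980s, see the accounts \cite{RHN,HNR}, and we know of no answer for \eqref{sys} with an unbounded kernel. The closest result is due to Gripenberg \cite{Grip01}. For a single conservation law with singular memory, he showed that a jump already present in the data is not removed at once. Breakdown is also known for scalar equations with fractional dissipation or dispersion in space \cite{ADV,OP}.

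We show that breakdown occurs for every kernel satisfying (A1). We work with \emph{admissible} solutions, which are weak solutions satisfying local energy inequalities (Definition \ref{def:adm}). Every $C^1$ solution is admissible. For a $C^1$ function $F$ put
\[
F(a|b):=F(a)-F(b)-\nabla F(b)\cdot(a-b).
\]
Our data will be close to a step between two constant states $U_\pm=(u_\pm,v_\pm)$ such that
\begin{equation}\label{super}
-(v_+-v_-)\cdot\big(\varphi(u_+)-\varphi(u_-)\big)>c(u_+)\Big(\frac12|v_+-v_-|^2+\Phi(u_+|u_-)\Big).
\end{equation}
Some statements need one or both of the following further assumptions:
\begin{itemize}
\item[(A3)] $\cU=\R^n$, and there are $\kappa,K>0$ with $D^2W\le KI$, $\kappa I\le D_a^2H\le KI$ and $\|D_bh\|\le K$.
\item[(A4)] $m$ is locally absolutely continuous on $(0,\infty)$ and $m(0+)=\infty$.
\end{itemize}

Our first result bounds the time during which a solution can be continuous.

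\begin{theorem}\label{thm:break}
Assume {\rm(A1)}, {\rm(A2)}, and let $U_\pm$ satisfy \eqref{super}. There are $t_0,C>0$, depending only on $m,W,H,U_\pm$, with the following property. Let $T\le t_0$, and let $U$ be an admissible solution on $[0,T)$ that is continuous on $[0,T)\times[-2,1]$.
\begin{itemize}
\item[(i)] If $U_0=U_-$ on $[-2,-1]$ and $U_0=U_+$ on $[0,1]$, then
\[
T\le Ce_0,\qquad e_0:=\int_{-1}^0\Big(\frac12|v_0-v_-|^2+\Phi(u_0|u_-)\Big)dx .
\]
\item[(ii)] If {\rm(A3)} holds, then for arbitrary data
\[
T\le C\big(\|U_0-U_-\|_{L^2(-1,0)}^2+\|U_0-U_+\|_{L^2(0,1)}^2\big).
\]
\end{itemize}
\end{theorem}

Part (i) needs no growth condition. Part (ii) shows that breakdown occurs for a set of data that is open in $L^2$. Condition \eqref{super} can be met whenever the material is nonlinear in the following sense.

\begin{corollary}\label{cor}
Assume {\rm(A1)}, {\rm(A2)} and one of these conditions:
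\begin{itemize}
\item[(a)] $n=1$ and $\varphi$ is not affine;
\item[(b)] $\Phi$ is $C^3$ near some $u_+\in\cU$, and $D^3\Phi(u_+)[\xi,\xi,\xi]\ne0$ for an eigenvector $\xi$ of the largest eigenvalue of $D^2\Phi(u_+)$.
\end{itemize}
Then for every $T>0$ there is $U_0\in C_c^\infty(\R)$ for which \eqref{sys} has no continuous admissible solution on $[0,T)$. In particular it has no $C^1$ solution there. If {\rm(b)} holds with $u_+=0$, then $U_0$ can be taken arbitrarily small in $L^\infty$.
\end{corollary}

The second theorem describes what happens after breakdown.

\begin{theorem}\label{thm:front}
Assume {\rm(A1)--(A4)}.
\begin{itemize}
\item[(i)] For each $U_0\in L^2(\R)$ there is an admissible solution $U\in L^\infty_{\rm loc}([0,\infty);L^2(\R))$.
\item[(ii)] Let $U_\pm$ satisfy \eqref{super}. There are $t_0,\rho,C>0$ and $\sigma>c(u_+)$, depending only on $m,W,H,U_\pm$, with the following property. For every global admissible solution with data as in Theorem \ref{thm:break}{\rm(i)} there is a nondecreasing Lipschitz curve $\gamma:[0,t_0]\to[0,\frac14]$ such that $U=U_+$ a.e.\ in $\{0<t<t_0,\ \gamma(t)<x<\frac34\}$. The set $\cS:=\{t\in(0,t_0):\gamma'(t)>\sigma\}$ satisfies
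\[
|\cS\cap(0,T)|\ge T/C-Ce_0\qquad\text{for all }T\le t_0 .
\]
For each $t\in\cS$, every neighbourhood of $(t,\gamma(t))$ contains a set of positive measure on which $|u-u_+|>\rho$.
\end{itemize}
\end{theorem}

Thus steep smooth data produce a supersonic front, and the strain is discontinuous across it for a fixed proportion of the time. This is the sense in which we speak of a shock. We do not prove that the solution is bounded or that it has a trace behind the front, and we do not address uniqueness.

The starting point is the method that Daus, Gualdani, Xu, Zamponi and Zhang \cite{DGXZZ} use for a porous medium system with a Caputo derivative. There the monotonicity of the kernel gives a convexity inequality, which yields a Lyapunov functional. The memory term then supplies the compactness needed for piecewise constant approximations. The convexity inequality holds for all nonincreasing kernels (see also \cite{WWZ}), and it never involves $m(0+)$. We use it locally in space, and relative to the two states $U_+$ and $U_-$. The inequality relative to $U_+$ shows that a continuous solution cannot invade the state $U_+$ faster than sound. By \eqref{super}, the inequality relative to $U_-$ then shows that a nonnegative energy is drained at a fixed rate, which is possible only for a short time. No derivative of the solution is estimated. The remainder in the convexity inequality gives the compactness for Theorem \ref{thm:front}(i).

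Several other ingredients have a history. Energies that depend on the past strain are classical in viscoelasticity \cite{Dafermos70}. Sideris \cite{Sideris} combined finite speed of propagation with averaged quantities to prove blow-up for compressible fluids. Relative energies go back to Dafermos and DiPerna \cite{Dafermos79,DiPerna}. The weighted functional with a moving interface in the proof of Theorem \ref{thm:break}(ii) is taken from the stability theory of shocks of Leger, Kang and Vasseur \cite{LV,KV}. Global weak solutions for various classes of singular kernels and stresses were constructed in \cite{Londen,Engler,BBN,Grip94}. We give our own construction because we need the local energy inequalities, for general $n$ and $H$.

\subsection{Outline}
Section \ref{sec:pre} contains the convexity inequality, its consequences for the speed of propagation, and the compactness criterion. Theorem \ref{thm:break} and Corollary \ref{cor} are proved in Section \ref{sec:break}. Sections \ref{sec:disc}--\ref{sec:front} are devoted to Theorem \ref{thm:front}. In the Appendix we give an explicit breakdown criterion for \eqref{model} with convex $\varphi$. For $m(t)\sim t^{-\alpha}$ it applies to data that are arbitrarily small in $C^\theta$, for any $\theta<1-\alpha$.

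\subsection{Notation}
\begin{itemize}
\item $(m*g)(t)=\int_0^tm(t-s)g(s)\,ds$ and $\hat m(\lambda)=\int_0^\infty e^{-\lambda s}m(s)\,ds$. Note that $\hat m(\lambda)\to0$ as $\lambda\to\infty$.
\item $\mu(t)=\int_t^\infty m$. We take $m$ right-continuous, and $\nu$ is the nonnegative measure on $(0,\infty)$ with $m(s)=\nu((s,\infty))$.
\item $H_0=H(\cdot,0)$, $\Phi_t=W+\mu(t)H_0$ and $\varphi_t=\nabla\Phi_t$. On $\Phi$, $\varphi$ and $c$ the index $t$ is a label, not a derivative.
\item $\|\cdot\|$ is the norm of $L^2(\R)$, or the operator norm of a matrix. $\|\cdot\|_T$ is the norm of $L^2((0,T)\times\R)$.
\end{itemize}

\section{Preliminaries and a Compactness Criterion}\label{sec:pre}

\subsection{Preliminaries}
We assume (A1) and (A2) throughout. They imply $H\ge0$. Set
\[
\cM(t):=\int_0^tm(t-s)H(u(t),u(s))\,ds,\qquad
\Sigma(t):=\int_0^tm(t-s)h(u(t),u(s))\,ds .
\]
Then $S=\varphi_t(u)+\Sigma$. If $u(\cdot,x)$ is constant on $[0,t]$, then $\cM=0$ and $\Sigma=0$ at $(t,x)$.

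\begin{lemma}[Convexity inequality]\label{lem:convex}
Let $u\in C^1([0,T];\cU)$ and $\bar u\in\cU$. Then $\Phi_t(u|\bar u)+\cM$ is absolutely continuous in $t$, and for a.e.\ $t$
\[
u'\cdot\big(S-\varphi_t(\bar u)\big)=\frac{d}{dt}\big(\Phi_t(u|\bar u)+\cM\big)+\cD_{\bar u},
\]
where
\[
\cD_{\bar u}(t):=m(t)H_0(u(t)|\bar u)+\int_{(0,t]}H\big(u(t),u(t-r)\big)\,\nu(dr)\ \ge0 .
\]
\end{lemma}

\begin{proof}
Since $\mu'=-m$, we have
\[
\frac{d}{dt}\Phi_t(u|\bar u)=u'\cdot\big(\varphi_t(u)-\varphi_t(\bar u)\big)-m(t)H_0(u|\bar u).
\]
Let $\cM_r$ and $\Sigma_r$ be defined like $\cM$ and $\Sigma$, with $m$ replaced by the indicator function of $(0,r)$. Thus $\cM_r(t)=\int_{(t-r)_+}^tH(u(t),u(s))\,ds$. Using $H(a,a)=0$ we get
\[
\cM_r(t)+\int_0^t\mathbf 1_{\{r\le s\}}H\big(u(s),u(s-r)\big)\,ds=\int_0^tu'\cdot\Sigma_r\,ds .
\]
We integrate this identity against $\nu(dr)$. The terms on the left are nonnegative. On the right, $|\Sigma_r|\le C\min\{r,T\}$ and $\int\min\{r,T\}\,\nu(dr)=\int_0^Tm\le1$, so Fubini's theorem applies. Since $\int\cM_r\,\nu(dr)=\cM$ and $\int\Sigma_r\,\nu(dr)=\Sigma$, the claim follows.
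\end{proof}

\begin{remark}
Let $W=0$, $H(a,b)=\frac12|a-b|^2$, $\bar u=u(0)$, and write $Dg=m*g'$. A direct computation gives $\cD_{\bar u}=u\cdot Du-\frac12D|u|^2$. So in this case Lemma \ref{lem:convex} is the inequality for the Caputo derivative whose discrete form is \cite[Lemma 2]{DGXZZ}, with the remainder kept.
\end{remark}

For a constant state $\bar U=(\bar u,\bar v)\in\cU\times\R^n$ we define the relative energy and its flux by
\[
\cE_{\bar U}:=\frac12|v-\bar v|^2+\Phi_t(u|\bar u)+\cM\ \ge0,\qquad
\cQ_{\bar U}:=-(v-\bar v)\cdot\big(S-\varphi_t(\bar u)\big).
\]

\begin{definition}\label{def:adm}
A measurable map $U:[0,T)\times\R\to\cU\times\R^n$ is an admissible solution on $[0,T)$ if the following hold. The functions $U$, $S$, $\cE_{\bar U}$, $\cQ_{\bar U}$ are locally integrable on $[0,T)\times\R$. The system \eqref{sys} with datum $U_0$ holds in the sense of distributions. For every constant state $\bar U$ and every Lipschitz function $\zeta\ge0$ with compact support in $[0,T)\times\R$,
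\begin{equation}\label{adm}
\iint\big(\cE_{\bar U}\,\zeta_t+\cQ_{\bar U}\,\zeta_x\big)\,dxdt+\int\cE_{\bar U}(0,x)\,\zeta(0,x)\,dx\ge0 .
\end{equation}
Here $\cE_{\bar U}(0,\cdot):=\frac12|v_0-\bar v|^2+\Phi(u_0|\bar u)$, which is assumed locally integrable.
\end{definition}

For a $C^1$ solution, Lemma \ref{lem:convex} gives $\pa_t\cE_{\bar U}+\pa_x\cQ_{\bar U}=-\cD_{\bar u}\le0$. Hence $C^1$ solutions are admissible.

Next we bound the flux by the energy. Put
\[
c_t(\bar u)^2:=\|D^2\Phi_t(\bar u)\|+(1-\mu(t))\|D_a^2H(\bar u,\bar u)\| .
\]
This function is bounded and continuous in $t$, and $c_0=c$.

\begin{lemma}\label{lem:flux}
Fix a constant state $\bar U$ and $T>0$. The following hold for $t\le T$.
\begin{itemize}
\item[(i)] If $\sigma>\max_{[0,T]}c_t(\bar u)$, there is $\rho>0$ such that $|\cQ_{\bar U}|\le\sigma\cE_{\bar U}$ at $(t,x)$ whenever $|u(s,x)-\bar u|\le\rho$ for $s=t$ and for a.e.\ $s\in(0,t)$.
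\item[(ii)] Under {\rm(A3)}, $|\cQ_{\bar U}|\le\bar c\,\cE_{\bar U}$ and $|\Sigma|^2\le2K\cM$, where $\bar c:=\sqrt{2K}$.
\item[(iii)] Under {\rm(A3)}, if $\sigma>0$ and $\sigma^2>c(\bar u)^2+K(1-\mu(T))$, there is $\rho>0$ such that $|\cQ_{\bar U}|\le\sigma\cE_{\bar U}$ at $(t,x)$ whenever $|u(t,x)-\bar u|\le\rho$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $F$ be convex with $D^2F\le AI$ on the ball $B_{3\rho}(\bar u)$, where $A>0$. For $a,b$ in the closed ball of radius $\rho$ we have
\begin{equation}\label{cocoer}
|\nabla F(a)-\nabla F(b)|^2\le2A\,F(a|b).
\end{equation}
Indeed, $g:=F(\cdot|b)$ is nonnegative and $|\nabla g(a)|\le A|a-b|$. Therefore
\[
0\le g\big(a-\nabla g(a)/A\big)\le g(a)-|\nabla g(a)|^2/(2A).
\]
Suppose that \eqref{cocoer} applies to $\Phi_t$ at the points $u(t),\bar u$ with constant $A$. Suppose also that it applies to $H(\cdot,u(s))$ at the points $u(t),u(s)$ with constant $B$, for a.e.\ $s<t$. By the Cauchy--Schwarz inequality, $|\Sigma|^2\le2B(1-\mu(t))\cM$ and
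\[
|S-\varphi_t(\bar u)|^2\le2\big(A+B(1-\mu(t))\big)\big(\Phi_t(u|\bar u)+\cM\big).
\]
Consequently $|\cQ_{\bar U}|\le(A+B(1-\mu(t)))^{1/2}\,\c E_{\bar U}$ with $\cE_{\bar U}$ the relative energy.

For (i), let $\eps>0$. If $\rho$ is small we may take $A=\|D^2\Phi_t(\bar u)\|+\eps$ and $B=\|D^2_aH(\bar u,\bar u)\|+\eps$, for all $t$. For (ii), take $A=K(1+\mu(t))$ and $B=K$. For (iii), take $A=c(\bar u)^2+\eps$ and $B=K$, using $D^2\Phi_t\le D^2\Phi$.
\end{proof}

\begin{lemma}\label{lem:cone}
Let $U$ be admissible on $[0,T)$, let $0\le t_1<t_2<T$, and let $\sigma>0$. Suppose that $U_0=\bar U$ a.e.\ in $(x_1,x_2)$ and $U=\bar U$ a.e.\ in $(0,t_1)\times(x_1,x_2)$. Suppose also that $|\cQ_{\bar U}|\le\sigma\cE_{\bar U}$ a.e.\ in
\[
\Delta:=\{t_1<t<t_2,\ x_1+\sigma(t-t_1)<x<x_2-\sigma(t-t_1)\}.
\]
Then $U=\bar U$ a.e.\ in $\Delta$.
\end{lemma}

\begin{proof}
Put $d:=(\min\{x-x_1,x_2-x\}-\sigma(t-t_1)_+)_+$ and take $\zeta=(t_2-t)_+d$ in \eqref{adm}. The initial term and the integral over $t<t_1$ vanish. In $\Delta$ we have $\cE_{\bar U}\zeta_t+\cQ_{\bar U}\zeta_x\le-d\,\cE_{\bar U}$. Hence $\cE_{\bar U}=0$ a.e.\ in $\Delta$. It follows that $v=\bar v$ a.e.\ in $\{0<t<t_2,\ d>0\}$, so $u_t=0$ there. This set is a union of vertical segments starting at $t=0$, where $u_0=\bar u$. Therefore $u=\bar u$ a.e.\ in it.
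\end{proof}

\begin{lemma}\label{lem:sonic}
Let $U$ be admissible on $[0,T)$ and continuous on $[0,T)\times[x_1,x_2]$, with $U_0=\bar U$ on $[x_1,x_2]$. If $\sigma>\max_{[0,T]}c_t(\bar u)$, then $U=\bar U$ on
\[
\Delta:=\{0\le t<T,\ x_1+\sigma t\le x\le x_2-\sigma t\}.
\]
\end{lemma}

\begin{proof}
Let $T':=\min\{T,(x_2-x_1)/(2\sigma)\}$. Let $\tau\le T'$ be the supremum of the times up to which $U=\bar U$ in $\Delta$, and suppose that $\tau<T'$. Take $\rho$ from Lemma \ref{lem:flux}(i). By uniform continuity there is $t_2\in(\tau,T')$ with $|u-\bar u|\le\rho$ on $\Delta\cap\{t\le t_2\}$. Together with $(t,x)$, this set contains all points $(s,x)$ with $0\le s\le t$. Hence $|\cQ_{\bar U}|\le\sigma\cE_{\bar U}$ on it. Lemma \ref{lem:cone} with $t_1=0$ now contradicts the definition of $\tau$.
\end{proof}

\subsection{A compactness criterion}
Assume (A3), and let $u,\tilde u$ vanish for $t<0$. Then, pointwise,
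\begin{align}
|S[u]-S[\tilde u]|&\le2K|u-\tilde u|+K\,m*|u-\tilde u|,\label{lip}\\
\kappa|u-\tilde u|&\le|S[u]-S[\tilde u]|+K\,m*|u-\tilde u| .\label{inv}
\end{align}
The second inequality holds because, for a fixed history, the stress is a strongly monotone function of the present strain, with constant $\kappa$.

For $\delta>0$ let $X_\delta\subset L^2(\R;\R^n)$ consist of the functions that are constant on each cell $[i\delta,(i+1)\delta)$, $i\in\mathbb Z$. Set
\[
\pa^+g:=\frac{g(\cdot+\delta)-g}{\delta},\qquad \pa^-g:=\frac{g-g(\cdot-\delta)}{\delta}.
\]
We shall use the following fact twice.
\begin{itemize}
\item[(R)] Let $\delta\to0$ along a sequence, and let $g^\delta$ take values in $X_\delta$. If $g^\delta$, $\pa_tg^\delta$ and $\pa^+g^\delta$ (equivalently, $\pa^-g^\delta$) are bounded in $\|\cdot\|_T$, then $\{g^\delta\}$ is relatively compact in $L^2_{\rm loc}([0,T]\times\R)$.
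\end{itemize}
Indeed, the piecewise linear interpolants in $x$ are bounded in $H^1$, and they differ from $g^\delta$ by $O(\delta)$ in $\|\cdot\|_T$.

The next criterion plays the role that \cite[Theorem 1.2]{DGXZZ} plays for the porous medium system. Its first step follows an argument of Jarohs and Weth \cite{JW} for weakly singular quadratic forms.

\begin{proposition}\label{prop:compact}
Assume {\rm(A1)--(A4)}, and let $\delta\to0$ along a sequence. Let $u^\delta,v^\delta\in C^1([0,T];X_\delta)$, with $u^\delta$ extended by zero to $t<0$. Suppose that $\pa_tv^\delta=\pa^-S[u^\delta]$ and
\begin{equation}\label{bounds}
\sup_{[0,T]}\big(\|u^\delta\|^2+\|v^\delta\|^2\big)+\int_0^\infty|m'(r)|\,\|u^\delta-u^\delta(\cdot-r)\|_T^2\,dr\le C_0,
\end{equation}
where the shift is in time. Then $\{u^\delta\}$ is relatively compact in $L^2_{\rm loc}([0,T]\times\R)$.
\end{proposition}

\begin{proof}
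\emph{Step 1: shifts in time.} For small $\eps>0$, the function $k_\eps:=|m'|\mathbf 1_{(\eps,\infty)}/m(\eps)$ is a probability density. By Jensen's inequality and \eqref{bounds},
\[
\|u^\delta-k_\eps*u^\delta\|_T^2\le C_0/m(\eps).
\]
Hence, for $r>0$,
\[
\omega(r):=\sup_\delta\|u^\delta-u^\delta(\cdot-r)\|_T\le2\sqrt{C_0/m(\eps)}+\sqrt{C_0T}\,\|k_\eps-k_\eps(\cdot-r)\|_{L^1(\R)} .
\]
Let $r\to0$ and then $\eps\to0$. Since $m(0+)=\infty$, we obtain $\omega(r)\to0$ as $r\to0$.

\emph{Step 2: the stress.} The function $S^\delta:=S[u^\delta]$ vanishes for $t<0$, and $S[\cdot]$ commutes with time shifts. By \eqref{lip}, $S^\delta$ is bounded in $\|\cdot\|_T$ and $\|S^\delta-S^\delta(\cdot-r)\|_T\le3K\omega(r)$. So the averages
\[
g^\delta_\tau(t):=\frac1\tau\int_{t-\tau}^tS^\delta(s)\,ds
\]
converge to $S^\delta$ in $\|\cdot\|_T$ as $\tau\to0$, uniformly in $\delta$. For fixed $\tau$,
\[
\pa_tg^\delta_\tau=\frac{S^\delta(t)-S^\delta(t-\tau)}{\tau},\qquad
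\pa^-g^\delta_\tau=\frac{v^\delta(t)-v^\delta((t-\tau)_+)}{\tau}
\]
are bounded, so (R) applies to $g^\delta_\tau$. Therefore $\{S^\delta\}$ is relatively compact in $L^2_{\rm loc}$.

\emph{Step 3: the strain.} Choose $\lambda>0$ with $K\hat m(\lambda)\le\kappa/2$. By \eqref{inv} and Young's inequality, for every $R$,
\[
\big\|e^{-\lambda t}(u^\delta-u^{\delta'})\big\|_{L^2((0,T)\times(-R,R))}
\le\frac2\kappa\big\|e^{-\lambda t}(S^\delta-S^{\delta'})\big\|_{L^2((0,T)\times(-R,R))}.
\]
The conclusion follows from Step 2.
\end{proof}

\section{Loss of Continuity}\label{sec:break}

Let $U_\pm$ satisfy \eqref{super}, and write $\cE_\pm,\cQ_\pm$ for $\cE_{U_\pm},\cQ_{U_\pm}$. At a point where $U$ has been equal to $U_+$ since time $0$, the values of $\cE_-$ and $\cQ_-$ are
\[
\eta(t):=\frac12|v_+-v_-|^2+\Phi_t(u_+|u_-),\qquad
q(t):=-(v_+-v_-)\cdot\big(\varphi_t(u_+)-\varphi_t(u_-)\big).
\]
Both functions are continuous, and $0\le\eta(t)\le\eta(0)$. Condition \eqref{super} says that $q(0)>c(u_+)\eta(0)$. We can therefore fix $\sigma>c(u_+)$, $\beta>0$ and $t_0>0$ such that
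\begin{equation}\label{choice}
c_t(u_+)<\sigma\quad\text{and}\quad q(t)-\sigma\eta(t)\ge\beta\qquad\text{for }0\le t\le t_0 .
\end{equation}
We will decrease $t_0$ a few times, in a way that depends only on $m,W,H,U_\pm$.

The next lemma bounds from below the speed at which the state $U_+$ is invaded. It does not require continuity.

\begin{lemma}\label{lem:drain}
Let $T\le t_0$, and let $U$ be admissible on $[0,T^*)$ for some $T^*>T$, with data as in Theorem \ref{thm:break}{\rm(i)}. Let $\gamma:[0,T]\to[0,\frac14]$ be Lipschitz and nondecreasing, with $\gamma(0)=0$. Suppose that, for $0<t<T$, we have $U=U_-$ a.e.\ in $\{-\frac74<x<-\frac54\}$ and $U=U_+$ a.e.\ in $\{\gamma(t)<x<\frac34\}$. Then
\[
\int_0^T(T-t)\big(q(t)-\gamma'(t)\eta(t)\big)\,dt\le Te_0 .
\]
\end{lemma}

\begin{proof}
Let $\chi_1$ increase linearly from $0$ to $1$ on $[-\frac74,-\frac54]$. For $0<\eps<\frac12$, let $\chi_2$ decrease linearly from $1$ to $0$ on $[0,\eps]$. Extend both functions by constants. We use \eqref{adm} with $\bar U=U_-$ and
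\[
\zeta(t,x)=(T-t)_+\,\chi_1(x)\,\chi_2(x-\gamma(t)).
\]
The derivative of $T-t$ gives a nonpositive term. The term containing $\chi_1'$ vanishes, because $\cQ_-=0$ on the support of $\chi_1'$. Since $\gamma$ is nondecreasing, a.e.\ point of the strip $\gamma(t)<x<\gamma(t)+\eps$ has the constant history $U_+$. So $\cE_-=\eta$ and $\cQ_-=q$ in this strip. We arrive at
\[
0\le-\int_0^T(T-t)(q-\gamma'\eta)\,dt+T\big(e_0+\eps\eta(0)\big),
\]
and we let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:break}{\rm(i)}]
Let $\sigma_-:=1+\sup_tc_t(u_-)$, and decrease $t_0$ so that $t_0\max\{\sigma,\sigma_-\}\le\frac14$. We apply Lemma \ref{lem:sonic} on $[-2,-1]$ with speed $\sigma_-$, and on $[0,1]$ with speed $\sigma$. This shows that the hypotheses of Lemma \ref{lem:drain} hold on $[0,T']$ for every $T'<T$, with $\gamma(t)=\sigma t$. By \eqref{choice} we get $\beta T'^2/2\le T'e_0$. Hence $T\le2e_0/\beta$.
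\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:break}{\rm(ii)}]
Let $\bar V:=\max\{\sigma,\bar c\}+1$. Decrease $t_0$ so that
\[
\bar Vt_0\le\tfrac12,\qquad \mu(t_0)\ge\tfrac12,\qquad c(u_+)^2+K(1-\mu(t_0))<\sigma^2 .
\]
For $t\le t_0$ we then have $\frac\kappa4|u-u_\pm|^2\le\Phi_t(u|u_\pm)\le K|u-u_\pm|^2$. In particular $\cE_-\le C_1(1+\cE_+)$.

Suppose that $\cE_+\le\theta\le1$ at some point. By Lemma \ref{lem:flux}(ii), the quantities $|U-U_+|$, $\cM$ and $|\Sigma|$ are $O(\sqrt\theta)$ there. By Lemma \ref{lem:flux}(iii) and \eqref{choice}, we can thus fix $\theta>0$ such that
\begin{equation}\label{near}
\cE_+\le\theta\quad\Longrightarrow\quad \cQ_+-\sigma\cE_+\le0\quad\text{and}\quad\cQ_--\sigma\cE_-\ge\beta/2 .
\end{equation}
For $\eps\in(0,1)$ and $V\in\R$ define
\[
Y(V):=(\cQ_+-V\cE_+)-\eps(\cQ_--V\cE_-).
\]
By \eqref{near}, $Y(\sigma)\le-\eps\beta/2$ where $\cE_+\le\theta$. By Lemma \ref{lem:flux}(ii),
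\[
Y(\bar V)\le-\cE_++2\eps\bar VC_1(1+\cE_+).
\]
We fix $\eps$ so small that $Y(\bar V)\le-\eps\beta/2$ where $\cE_+\ge\theta/2$. Let $\mathcal V:[0,\infty)\to[\sigma,\bar V]$ be continuous, equal to $\sigma$ on $[0,\theta/2]$ and equal to $\bar V$ on $[\theta,\infty)$. Since $Y$ is affine in $V$, we have $Y(\mathcal V(\cE_+))\le-\eps\beta/2$ at every point.

The functions $\cE_\pm$ and $\cQ_\pm$ are continuous on $[0,T)\times[-1,1]$, because $U$ is. By Peano's theorem there is a $C^1$ curve $\gamma:[0,T)\to[0,\frac12]$ with
\[
\gamma'(t)=\mathcal V\big(\cE_+(t,\gamma(t))\big),\qquad\gamma(0)=0 .
\]
Put
\[
\Xi(t):=\eps\int_{-1+\bar Vt}^{\gamma(t)}\cE_-\,dx+\int_{\gamma(t)}^{1-\bar Vt}\cE_+\,dx .
\]
In \eqref{adm} we let $\zeta$ approach the indicator function of the region to the left of $\gamma$, with $\bar U=U_-$, and of the region to the right of $\gamma$, with $\bar U=U_+$. The two outer boundaries give nonpositive terms, since $|\cQ_\pm|\le\bar V\cE_\pm$. The terms on $\gamma$ add up to $Y(\gamma')$. Therefore
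\[
0\le\Xi(t)\le\Xi(0)-\eps\beta t/2\qquad\text{for }t<T .
\]
Since $\Xi(0)\le C(\|U_0-U_-\|^2_{L^2(-1,0)}+\|U_0-U_+\|^2_{L^2(0,1)})$, this proves (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $u_+\in\cU$ and $c:=c(u_+)$. Let $\xi$ be a unit eigenvector of $D^2\Phi(u_+)$ for the eigenvalue $c^2$. Set
\[
g(z):=\xi\cdot\big(\varphi(u_++z\xi)-\varphi(u_+)\big),
\]
so that $g'>0$ and $g'(0)=c^2$. We take $v_+=0$, $u_-=u_++z\xi$ and $v_-=-g(z)\xi/c$. Since $\frac{d}{dz}\Phi(u_+|u_++z\xi)=zg'(z)$, the left side of \eqref{super} minus the right side equals
\[
\frac1c\Big(\frac12g(z)^2-c^2\Phi(u_+|u_-)\Big)=\frac1c\int_0^zg'(r)\big(g(r)-c^2r\big)\,dr .
\]
This is positive, for either sign of $z$, if $g'\ge g'(0)$ between $0$ and $z$ and $g'(z)>g'(0)$.

In case (b) we have $g''(0)\ne0$, so this holds for all small $z$ with the sign of $g''(0)$. In case (a), choose $a,u_-\in\cU$ with $\varphi'(a)<\varphi'(u_-)$, and let $u_+$ be a point where $\varphi'$ is smallest on the segment joining $a$ and $u_-$. In both cases we obtain states satisfying \eqref{super}.

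Now take $U_0\in C_c^\infty(\R;\cU\times\R^n)$ equal to $U_-$ on $[-2,-\ell]$ and to $U_+$ on $[0,1]$. On $[-\ell,0]$ let it take values in the segment joining $U_-$ and $U_+$. Then $e_0\le C\ell$, and Theorem \ref{thm:break}(i) gives the result for small $\ell$. If (b) holds with $u_+=0$, then $U_+=0$ and $U_-$ is as small as we wish.
\end{proof}

\begin{remark}
Breakdown is not caused by the jump of the history at $t=0$. Add to the equation for $v$ a continuous force $f$ that vanishes for $x\in[-2,-1]\cup[0,1]$, and put $B:=\int_0^{t_0}\|f\|_{L^2(-1,0)}\,dt$. Consider a $C^1$ solution on $[0,T)$, $T\le t_0$, with data as in Theorem \ref{thm:break}(i). Lemma \ref{lem:sonic} still applies on the two intervals, so $E(t):=\int_{-3/2}^{\sigma t}\cE_-\,dx$ satisfies
\[
E'\le-\beta+\sqrt{2E}\,\|f\|_{L^2(-1,0)} .
\]
This gives first $\sqrt{2E}\le\sqrt{2e_0}+B$ and then $\beta T\le2(e_0+B^2)$. In the model \eqref{model}, consider a smooth history $\chi(t/\tau)u_0(x)$, $t<0$, where $0\le\chi\le1$ and $\chi=0$ on $(-\infty,-1]$. It acts as such a force, with $B=O(\tau)$.
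\end{remark}

\section{The Discretized System}\label{sec:disc}

In Sections \ref{sec:disc}--\ref{sec:front} we assume (A1)--(A4). Let $U_0\in L^2(\R)$, and let $U_0^\delta\in X_\delta\times X_\delta$ be given by its cell averages. We consider
\begin{equation}\label{disc}
\pa_tu^\delta=\pa^+v^\delta,\qquad\pa_tv^\delta=\pa^-S[u^\delta],\qquad U^\delta(0)=U_0^\delta .
\end{equation}
The operators $\pa^\pm$ are bounded on $X_\delta$. By \eqref{lip}, the map $S[\cdot]$ is Lipschitz on $C([0,T];X_\delta)$, and it is causal. Picard iteration gives a unique solution $U^\delta\in C^1([0,\infty);X_\delta\times X_\delta)$.

We write $S^\delta$, $\cE^\delta_{\bar U}$, $\cD^\delta_{\bar u}$ for the quantities built from $U^\delta$. For any functions $g_1,g_2$ we have
\[
g_1\cdot\pa^+g_2+g_2\cdot\pa^-g_1=\pa^-\big(g_1\cdot g_2(\cdot+\delta)\big).
\]
Applying Lemma \ref{lem:convex} in each cell, we obtain
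\begin{equation}\label{discenergy}
\pa_t\cE^\delta_{\bar U}+\cD^\delta_{\bar u}=\pa^-\Big(\big(S^\delta-\varphi_t(\bar u)\big)\cdot\big(v^\delta(\cdot+\delta)-\bar v\big)\Big).
\end{equation}
Take $\bar U=0$ and integrate in $x$ and $t$. This gives
\begin{equation}\label{total}
\int\cE^\delta_0(t)\,dx+\int_0^t\!\!\int\cD^\delta_0\,dxds\le C\|U_0\|^2 .
\end{equation}
By (A3), $H(a,b)\ge\frac\kappa2|a-b|^2$. Since $u^\delta=0$ for $t<0$, it follows that
\[
\cD^\delta_0\ge\frac\kappa2\int_0^\infty|m'(r)|\,|u^\delta(t)-u^\delta(t-r)|^2\,dr .
\]
In the same way, using Jensen's inequality,
\[
\cE^\delta_0-\frac12|v^\delta|^2\ge\frac\kappa2\int_0^\infty m(s)\,|u^\delta(t)-u^\delta(t-s)|^2\,ds\ge\frac\kappa2|u^\delta-m*u^\delta|^2 .
\]
So \eqref{total} yields $\|u^\delta(t)\|\le C+(m*\|u^\delta\|)(t)$. Choosing $\lambda$ with $\hat m(\lambda)\le\frac12$, we conclude that $\|u^\delta(t)\|\le2Ce^{\lambda t}$. Hence \eqref{bounds} holds for every $T$, with $C_0$ independent of $\delta$.

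\section{Limit $\delta\to0$}\label{sec:limit}

We apply Proposition \ref{prop:compact}, the bound \eqref{lip} and a diagonal argument. Along a sequence $\delta\to0$,
\[
u^\delta\to u,\qquad S^\delta\to S:=S[u],\qquad v^\delta\rightharpoonup v\qquad\text{in }L^2_{\rm loc}([0,\infty)\times\R).
\]
The limit $U=(u,v)$ belongs to $L^\infty_{\rm loc}([0,\infty);L^2(\R))$. It solves \eqref{sys} with datum $U_0$ in the sense of distributions.

We next show that $v^\delta$ converges strongly. The function $y^\delta(t):=\int_0^tv^\delta\,ds$ satisfies $\pa_ty^\delta=v^\delta$ and $\pa^+y^\delta=u^\delta-u_0^\delta$. By (R), $y^\delta\to y$ in $L^2_{\rm loc}$, where $y_t=v$ and $y_x=u-u_0$. For $\zeta\in C_c^\infty((0,\infty)\times\R)$, integration by parts and \eqref{disc} give
\[
\iint\zeta|v^\delta|^2=\iint\Big(-\zeta_t\,y^\delta\cdot v^\delta+S^\delta\cdot\big(\zeta\,(u^\delta-u_0^\delta)+y^\delta(\cdot+\delta)\,\pa^+\zeta\big)\Big).
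\]
The right side tends to $\iint(-\zeta_t\,y\cdot v+S\cdot(\zeta y)_x)$. Testing $v_t=S_x$ with $\zeta y\in H^1$ shows that this limit equals $\iint\zeta|v|^2$. As $v^\delta$ is bounded in $L^\infty(0,T;L^2)$, we conclude that $v^\delta\to v$ in $L^2_{\rm loc}([0,\infty)\times\R)$.

Finally, let $\zeta$ be as in Definition \ref{def:adm}. From \eqref{discenergy} and $\cD^\delta_{\bar u}\ge0$ we get
\[
\iint\Big(\cE^\delta_{\bar U}\zeta_t-\big(S^\delta-\varphi_t(\bar u)\big)\cdot\big(v^\delta(\cdot+\delta)-\bar v\big)\,\pa^+\zeta\Big)+\int\cE^\delta_{\bar U}(0)\,\zeta(0)\,dx\ge0 .
\]
The functions $W$ and $H$ are continuous with at most quadratic growth, and $U^\delta$, $U^\delta_0$ converge strongly. Hence $\cE^\delta_{\bar U}\to\cE_{\bar U}$ and $\cE^\delta_{\bar U}(0)\to\cE_{\bar U}(0)$ in $L^1_{\rm loc}$. Moreover $\pa^+\zeta\to\zeta_x$ boundedly a.e. In the limit we obtain \eqref{adm}, and Theorem \ref{thm:front}(i) is proved.

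\section{The Shock Front}\label{sec:front}

We now prove Theorem \ref{thm:front}(ii). Take $\sigma,\beta,t_0$ as in \eqref{choice}, and decrease $t_0$ so that $\bar c\,t_0\le\frac14$. Let $\rho$ be given by Lemma \ref{lem:flux}(i) for the state $U_+$, the speed $\sigma$ and $T=t_0$.

By Lemma \ref{lem:flux}(ii), we can always use Lemma \ref{lem:cone} with speed $\bar c$. For $0<t<t_0$ this gives $U=U_-$ a.e.\ in $\{-\frac74<x<-\frac54\}$ and $U=U_+$ a.e.\ in $\{\bar ct<x<\frac34\}$. For $t\in[0,t_0]$ define
\[
\gamma(t):=\min\big\{z\ge0:\ U=U_+\text{ a.e.\ in }(0,t)\times(z,\tfrac34)\big\}.
\]
The function $\gamma$ is nondecreasing, and $0\le\gamma(t)\le\bar ct\le\frac14$.

\emph{The front is Lipschitz.} Let $t_1<t_2\le t_0$. Apply Lemma \ref{lem:cone} with $(x_1,x_2)=(\gamma(t_1),\frac34)$ and speed $\bar c$. The right side of the trapezoid $\Delta$ lies in $\{x\ge\frac12\}$, and we already know that $U=U_+$ for $\frac14<x<\frac34$. Thus
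\[
\gamma(t_2)\le\gamma(t_1)+\bar c\,(t_2-t_1).
\]
In particular $\gamma$ is continuous, so $U=U_+$ a.e.\ in $\{0<t<t_0,\ \gamma(t)<x<\frac34\}$.

\emph{The front is supersonic.} Since $\gamma'\le\bar c$, we obtain from \eqref{choice} that
\[
q-\gamma'\eta\ge\beta-\bar c\,\eta(0)\mathbf 1_{\cS}\qquad\text{a.e.\ in }(0,t_0).
\]
Lemma \ref{lem:drain} then gives $\beta T^2/2-\bar c\,\eta(0)\,T\,|\cS\cap(0,T)|\le Te_0$, that is,
\[
|\cS\cap(0,T)|\ge\frac{\beta T-2e_0}{2\bar c\,\eta(0)}\qquad\text{for }T\le t_0 .
\]

\emph{The strain is discontinuous at supersonic points.} Let $t_1\in(0,t_0)$ and $x_1:=\gamma(t_1)$. Suppose that $|u-u_+|\le\rho$ a.e.\ in a neighbourhood of $(t_1,x_1)$. Recall that $u=u_+$ a.e.\ in $(0,t_1)\times(x_1,\frac34)$. So, for a small $r>0$, we have $|u-u_+|\le\rho$ a.e.\ in the whole rectangle $(0,t_1+r)\times(x_1,x_1+r)$. By Lemma \ref{lem:flux}(i), we may use Lemma \ref{lem:cone} there with speed $\sigma$. Hence $U=U_+$ a.e.\ in
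\[
\{t_1<t<t_1+r,\ x_1+\sigma(t-t_1)<x<x_1+r-\sigma(t-t_1)\}.
\]
For $t$ close to $t_1$ this region overlaps $\{x_1+\bar c(t-t_1)<x<\frac34\}$, where also $U=U_+$. Therefore $\gamma(t)\le\gamma(t_1)+\sigma(t-t_1)$ for $t>t_1$ close to $t_1$, and so $t_1\notin\cS$. The proof of Theorem \ref{thm:front} is complete.

\section{Appendix}

For the model \eqref{model} with convex $\varphi$ one can say how large the data must be in relation to their width. The proof combines Lemma \ref{lem:sonic} with the method of averages of \cite{Sideris}, using an exponential weight as in \cite{YZ}. For $\lambda>0$ set
\[
\langle g\rangle(t):=\lambda\int_{-\infty}^tg(t,x)\,e^{\lambda(x-t)}\,dx,\qquad
E_0:=\int\Big(\frac12v_0^2+\Phi(u_0)\Big)dx .
\]
Averages of the data are taken at $t=0$.

\begin{proposition}
Consider \eqref{model} under {\rm(A1)}. Let $\varphi$ be convex, with $\varphi'(0)=1$ and $\varphi''(0)>0$. There is $C>0$, depending only on $\varphi$ and $\psi$, with the following property. Let $U_0$ be continuous with compact support in $(-\infty,0]$. Suppose that for some $\lambda>0$ and $A\in(0,1]$,
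\[
\langle u_0\rangle\ge A,\qquad\langle u_0-v_0\rangle\ge2A,\qquad A\ge C\hat m(\lambda).
\]
If there is a continuous admissible solution on $[0,T)$, then $T\le C\sqrt{\lambda E_0}/(\lambda A^2)$.
\end{proposition}

\begin{proof}
Let $N(u):=\varphi(u)-u$, and let $\Theta(u):=u^2/(1+|u|)$, which is convex. By the assumptions on $\varphi$ there is $\kappa_0>0$ with $N\ge\kappa_0\Theta$. There is also $C_1$ such that
\[
\psi(u)\le\psi'(0)u+C_1N(u).
\]
Near $0$ this follows from Taylor's formula. Away from $0$ it follows from $|\psi|\le|\varphi|\le N+|u|$. Put $\eps:=\hat m(\lambda)$. For $C$ large, the hypothesis gives $C_1\eps\le\frac12$ and $\eps\le\kappa_0A/12$.

In the present case $c_t(0)=1$ for all $t$. By Lemma \ref{lem:sonic}, the support of $U(t)$ lies in $[-L-t,t]$ for some $L$. Then \eqref{adm} gives $\|v(t)\|^2\le2E_0$.

Set $f:=\langle u\rangle$, $p:=-\langle v\rangle$ and $k:=\langle N(u)\rangle$. Jensen's inequality gives $k\ge\kappa_0\Theta(f)$. The Cauchy--Schwarz inequality gives $|p|\le P:=\sqrt{\lambda E_0}$. With $m_\lambda(s):=e^{-\lambda s}m(s)$, the equations yield
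\[
f'=\lambda(p-f),\qquad p'=\lambda\big(f+k-m_\lambda*\langle\psi(u)\rangle-p\big).
\]
Since $0\le\psi'(0)\le1$, we have $\langle\psi(u)\rangle\le|f|+C_1k$. So $w:=f+p$ satisfies
\[
w(t)-w(0)\ge\lambda\int_0^t\big((1-C_1\eps)k-\eps|f|\big)\,ds\ge\lambda\int_0^t\Big(\frac{\kappa_0}2\Theta(f)-\eps|f|\Big)ds .
\]
As long as $f\ge A/2$, we have $\Theta(f)\ge Af/3$, and the last integrand is at least $\kappa_0Af/12$. During that time $w\ge2A$, so $f'=\lambda(w-2f)\ge2\lambda(A-f)$ and therefore $f\ge A$. By continuity, $f\ge A$ on all of $[0,T)$. Hence
\[
w(t)-w(0)\ge\kappa_0\lambda A^2t/12 .
\]
On the other hand, $f'=\lambda(p-f)$ implies $f\le f(0)+P$, so $w(t)-w(0)\le3P$. We conclude that $T\le36P/(\kappa_0\lambda A^2)$.
\end{proof}

As an example, take $v_0=0$ and $u_0(x)=A\,g(\lambda x)$, where $g\in C_c^\infty(-\infty,0)$ and $\int g(x)e^x\,dx=2$. For small $A$ with $A\ge C\hat m(\lambda)$, the lifespan is $O(1/(\lambda A))$, as it is without memory.

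If $m$ is bounded, then $\hat m(\lambda)\le m(0+)/\lambda$, and it suffices that the slope $\lambda A$ exceed $Cm(0+)$. If $m(t)\le C't^{-\alpha}$, then $\hat m(\lambda)=O(\lambda^{\alpha-1})$, and we may take $A$ of order $\lambda^{\alpha-1}$. As $\lambda\to\infty$, these data tend to zero in $C^\theta$ for every $\theta<1-\alpha$, and their lifespan is $O(\lambda^{-\alpha})$. We do not prove a converse statement for data below the threshold.

\end{document}
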